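\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\def\dtv{d_{T\!V}}
\def\dchi{d_{\chi^2}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\bG{\bar G}
\def\le{\leqslant}
\def\ge{\geqslant}

\title{Extremal Bernoulli sums and best constants\\ in Poisson approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that, among sums of independent Bernoulli variables with a given ratio of variance to mean, a binomial law is farthest in $\chi^2$-distance from the Poisson law with the same mean. We then obtain bounds with the best constants for the $\chi^2$-, Wasserstein, Kolmogorov and point distances, and with the best exponent for the total variation distance. The success probabilities are unrestricted. We also prove a conjecture of D\"umbgen and Wellner on the density ratio.
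\end{abstract}

\section{Introduction}

Let $S_n$ be a sum of independent Bernoulli variables with parameters $p_1,\dots,p_n\in(0,1]$, and put
\[
 \lambda_m:=\sum_j p_j^m,\qquad \lambda:=\lambda_1,\qquad
 \theta:=\lambda_2/\lambda,\qquad \sigma^2:=\operatorname{Var}S_n=\lambda(1-\theta).
\]
The error made in replacing $S_n$ by a Poisson variable $\zeta$ of mean $\lambda$ is governed by $\theta$. This paper asks how large the error can be when $\theta$ ranges over its whole domain. Write
\[
 b_k:=\P(S_n=k),\quad g_k:=\P(\zeta=k),\quad F_k:=\P(S_n\le k),\quad
 G_k:=\P(\zeta\le k),\quad \bG_k:=1-G_k.
\]
The five distances considered are
\begin{gather*}
 \dchi:=\sum_k\frac{(b_k-g_k)^2}{g_k},\qquad \dtv:=\frac12\sum_k|b_k-g_k|,\qquad
 d_W:=\sum_k|F_k-G_k|,\\
 d_K:=\max_k|F_k-G_k|,\qquad d_P:=\max_k|b_k-g_k|.
\end{gather*}

\subsection{A brief review of earlier results}

Bounds of the form $\dtv\le c\theta$ go back to Le Cam \cite{LC}, and Barbour and Hall \cite{BH} reached $c=1$. Roos \cite{Roos} found the best leading constants as $\theta\to0$ for $\dtv$, $d_W$, $d_K$ and $d_P$. Zacharovas and Hwang \cite[Theorem 3.4]{ZH} treated all five distances by the Charlier-Parseval identity. Their basic estimate, from whose proof the other four follow, is
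\begin{equation}\label{zh}
 \dchi\le\frac{2c_1^2\theta^2}{(1-\theta)^3},\qquad c_1:=\sqrt e-1,\quad 2c_1^2=0.8416\ldots.
\end{equation}
Bobkov, Chistyakov and G\"otze \cite{BCG} later determined the order of $\dchi$ in all ranges, with very large constants. D\"umbgen and Wellner \cite{DW} proved $b_k/g_k\le(1-\max_jp_j)^{-1}$, and conjectured that $\max_jp_j$ can be replaced by $\theta$. More detailed comparisons are postponed to Section~\ref{sec:cd}.

\subsection{Our results and approach}

Theorem~\ref{thm-exact} gives the optimal form of (\ref{zh}): the maximum of $\dchi$ for given $\theta$ is attained by a binomial law $\mathrm{Bin}(m,\theta)$. Our explicit bounds are collected in Table~\ref{tb}. There
\[
 \eta:=\max_{x>0}\sqrt x\,e^{-x}I_0(x)=0.46882\ldots,\qquad c_0:=\sqrt\pi\,\eta=0.83096\ldots,
\]
and $I_\nu$ denotes the modified Bessel function. The constant $\eta$ is that of Baillon, Cominetti and Vaisman \cite{BCV}. We write $x_0$ for the point where the maximum is attained.

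\begin{table}[h]
\centering\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|}\hline
Quantity & Upper bound & Best possible & Theorem\\ \hline\hline
$\dchi$ & $c_0\theta^2/\sqrt{1-\theta}$ & constant $c_0$ & \ref{thm-chi}\\ \hline
$\dtv$ & $1-\sqrt{1-\theta}$ & exponent $1/2$ & \ref{thm-tv}\\ \hline
$\max_k b_k/g_k$ & $1/(1-\theta)$ & to first order as $\lambda\to0$ \cite{DW} & \ref{thm-dw}\\ \hline
$d_P$ & $\eta\theta/\sqrt{\lambda(1-\theta)}$ & constant $\eta$ & \ref{thm-p}\\ \hline
$d_W$ & $\sqrt{2/\pi}\,\lambda_2/\sqrt\lambda$ & constant $\sqrt{2/\pi}$ & \ref{thm-w}\\ \hline
$d_K$ & $\theta/2$ & constant $1/2$ & \ref{thm-k}\\ \hline
\end{tabular}
\caption{\emph{The bounds proved in this paper.}}\label{tb}
\end{table}

The proofs use real zeros in two ways. For $\dchi$, we maximize the Charlier-Parseval norm instead of estimating its integrand. The second variation involves a function with only real zeros, and this rules out unequal parameters. For the last four rows of the table, we use that the mixture of leave-one-out sums arising in the Chen-Stein method is itself a Bernoulli sum, whose value of $\theta$ is no larger than the original one.

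\paragraph{Organization of the paper.} Section~\ref{sec:ext} solves the extremal problem. Section~\ref{sec:a1} deduces the bounds for $\dchi$ and $\dtv$, and improves each of the five estimates of \cite[Theorem 3.4]{ZH}. Section~\ref{sec:a2} treats point probabilities and Section~\ref{sec:a3} distribution functions. Section~\ref{sec:cd} compares the results with the literature and says what remains open.

\section{The extremal problem for the Charlier-Parseval norm}\label{sec:ext}

\subsection{The identity}

For real entire functions $f=\sum a_jz^j$ and $h=\sum a'_jz^j$ of exponential type, let $\langle f,h\rangle:=\sum j!\,a_ja'_j$. Comparing coefficients gives
\begin{equation}\label{adj}
 \langle f,zh\rangle=\langle f',h\rangle,\qquad \langle f,e^{tz}\rangle=f(t).
\end{equation}
For $v\in[0,\infty)^n$ and $V_m:=\sum_jv_j^m$, define $\Phi(v):=\langle f_v,f_v\rangle$, where
\begin{equation}\label{fv}
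 f_v(z):=\prod_j(1+v_jz)e^{-v_jz}
 =1-\frac{V_2}2z^2+\frac{V_3}3z^3+\Bigl(\frac{V_2^2}8-\frac{V_4}4\Bigr)z^4+\cdots.
\end{equation}
The Charlier-Parseval identity \cite[Proposition 2.2 and Corollary 3.5]{ZH} states that
\begin{equation}\label{cp}
 1+\dchi=\Phi(v),\qquad v_j=p_j/\sqrt\lambda.
\end{equation}
For this vector, $V_2=\theta$.

\subsection{Reduction to equal parameters}

We vary two parameters at a time, as Hoeffding \cite{Hoe} did for linear functionals of the law of $S_n$.

\begin{prop}\label{prop-eq}
Let $\theta>0$. At a maximum point of $\Phi$ on the set $\{v\in[0,\infty)^n:V_2=\theta\}$, all nonzero coordinates are equal.
\end{prop}
\begin{proof}
Suppose that $v_1$ and $v_2$ are positive and distinct at a maximum point $v$. Put
\[
 f:=f_v,\qquad h:=\frac{f}{(1+v_1z)(1+v_2z)},\qquad H(t):=\langle f,e^{tz}h\rangle,
\]
and $H_k:=H^{(k)}(0)=\langle f,z^kh\rangle$.

\emph{First variation.} There is a Lagrange multiplier $\kappa$ such that $\partial\Phi/\partial v_j=2\kappa v_j$ whenever $v_j>0$. With $f=\sum a_jz^j$, we have $\Phi(tv)=\sum j!\,a_j^2t^{2j}$ and $a_2\ne0$. Differentiating at $t=1$ gives $2\kappa\theta>0$. Since $\partial f/\partial v_1=-v_1z^2(1+v_2z)h$, and symmetrically for $v_2$,
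\[
 H_2+v_2H_3=H_2+v_1H_3=-\kappa.
\]
Thus $H_3=0$ and $H_2<0$.

\emph{Real zeros.} Let $\ell:=\sum_jv_j$ and $\partial:=d/dt$. By (\ref{adj}),
\[
 H(t)=\prod_{j\ge3}(1+v_j\partial)\,f(t-\ell).
\]
Consider the functions $e^{-\ell t}\Pi(t)$, where the real polynomial $\Pi$ has only real zeros or vanishes identically. This class contains $f(t-\ell)$. It is preserved by $a+b\partial$ for real $a,b$ (the Hermite-Poulain theorem), because $\Pi'/\Pi$ is nonreal off the real axis when $\Pi$ is not constant. Hence $H''$ belongs to the class, and $\log|H''|$ is concave near $0$. This gives Laguerre's inequality $H_2H_4\le H_3^2=0$, so $H_4\ge0$.

\emph{Second variation.} Fix $v_3,\dots,v_n$ and $c:=v_1^2+v_2^2$. As $v_1,v_2$ are positive and distinct, $x:=v_1+v_2$ is a local coordinate that can move in both directions. From $(1+v_1z)(1+v_2z)=1+xz+\frac12(x^2-c)z^2$ we get
\[
 \partial_xf=-v_1v_2z^3h,\qquad \partial_xh=-zh,\qquad \partial_x\Phi=-2v_1v_2\langle f,z^3h\rangle.
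\]
At $v$, where $H_3=0$, it follows that
\[
 \partial_x^2\Phi=2(v_1v_2)^2\langle z^3h,z^3h\rangle+2v_1v_2H_4>0.
\]
This is impossible at a maximum.
\end{proof}

\subsection{The optimal bound}

Let $\gamma_m:=e^{-m}m^m/m!$. For independent binomial and Poisson variables, define
\begin{equation}\label{Phim}
 \Phi_m(\theta):=\frac1{\gamma_m}\,\P\bigl(\mathrm{Bin}(m,\theta)+\mathrm{Po}(m(1-\theta))=m\bigr).
\end{equation}

\begin{thm}\label{thm-exact}
For all $n\ge1$ and $0<\theta\le1$,
\[
 \dchi\le\max_{1\le m\le n}\Phi_m(\theta)-1.
\]
Equality holds for the law $\mathrm{Bin}(m,\theta)$ with a maximizing $m$.
\end{thm}
\begin{proof}
By Proposition~\ref{prop-eq}, $\Phi$ is maximal at a vector with $m$ coordinates equal to $\sqrt{\theta/m}$ and the others zero, for some $m\le n$. This is the vector that (\ref{cp}) attaches to $\mathrm{Bin}(m,\theta)$. For that law, with $q:=1-\theta$,
\[
 \frac{b_k}{g_k}=\frac{m!\,e^{m\theta}q^{m-k}}{(m-k)!\,m^k}
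 =\frac1{\gamma_m}\,e^{-mq}\frac{(mq)^{m-k}}{(m-k)!}\qquad(0\le k\le m).
\]
Multiplying by $b_k$ and summing gives $1+\dchi=\Phi_m(\theta)$.
\end{proof}

\section{Applications. I. The $\chi^2$- and total variation distances}\label{sec:a1}

In Sections~\ref{sec:a1} and \ref{sec:a2}, $\tau:=\sqrt{1-\theta}$.

\subsection{Lemmas}

By Stirling's formula, $\sqrt m\,\gamma_m$ increases from $1/e$ to $1/\sqrt{2\pi}$, and $1/\gamma_m\le\sqrt{2\pi m}\,e^{1/(12m)}$. If $T$ is a Bernoulli sum, possibly with an independent Poisson summand, and has variance $V$, then \cite[Theorem 1 and its proof]{BCV}
\begin{equation}\label{bcv}
 |\E e^{itT}|\le e^{-V(1-\cos t)},\qquad \P(T=k)\le\eta/\sqrt V.
\end{equation}
Put $Y_m(\theta):=(\Phi_m(\theta)-1)/\theta^2$. By (\ref{fv}), this is a power series with nonnegative coefficients, and
\begin{equation}\label{Ym}
 Y_m(\theta)=\frac12+\frac{2\theta}{3m}+\frac38\Bigl(1-\frac2m\Bigr)^2\theta^2+\cdots,\qquad
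 \Phi_1(\theta)=e^\theta(1-\theta+\theta^2).
\end{equation}

\begin{lmm}\label{lm-Y}
For $m\ge2$,
\begin{align}
 Y_m(\theta)&\le\tfrac12+\tfrac13\theta+\tfrac38\theta^2+1.32\,\theta^3&&(\theta\le\tfrac34),\label{Y1}\\
 \Phi_m(\theta)&\le\frac{\sqrt2\,c_0}{\sqrt{1-\theta^2}}+0.151&&(\theta<1).\label{Y2}
\end{align}
\end{lmm}
\begin{proof}
The variable in (\ref{Phim}) has variance $m(1-\theta^2)$, so
\[
 \gamma_m\Phi_m(\theta)\le\min\bigl\{1,\eta/\sqrt{m(1-\theta^2)}\bigr\}.
\]
Since $1/\gamma_m\le\sqrt{2\pi m}+0.151$ for $m\ge2$, we obtain (\ref{Y2}).

Since $\sqrt m\,\gamma_m\ge\sqrt2\,\gamma_2$, we also have $\Phi_m(\frac34)\le1.852$, so $Y_m(\frac34)\le1.515$. Let $y_1\le\frac13$ and $y_2\le\frac38$ be the coefficients of $\theta$ and $\theta^2$ in $Y_m$. For $\theta\le t:=\frac34$,
\[
 Y_m(\theta)\le\tfrac12+y_1\theta+y_2\theta^2+(\theta/t)^3\bigl(1.515-\tfrac12-y_1t-y_2t^2\bigr).
\]
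The right side is nondecreasing in $y_1$ and $y_2$. Substituting their upper bounds gives (\ref{Y1}).
\end{proof}

\subsection{New results}

\begin{thm}\label{thm-chi}
For $\theta<1$,
\begin{equation}\label{chi}
 \dchi\le\frac{c_0\theta^2}{\sqrt{1-\theta}},
\end{equation}
and $c_0$ is the best constant. For $\theta\le\frac12$, the optimal bound is
\begin{equation}\label{chi2}
 \dchi\le e^\theta(1-\theta+\theta^2)-1,
\end{equation}
and its right side is less than $\theta^2$.
\end{thm}
\begin{proof}
For $\theta\le\frac12$ we have $1.32\theta^3\le\theta/3$, so $Y_m\le Y_1$ by (\ref{Ym}) and (\ref{Y1}). Also $Y_1(\frac12)<0.95$. This proves the statements on (\ref{chi2}). For (\ref{chi}), we must show that $\tau Y_m\le c_0$ for every $m$.

Let $m=1$. From $Y_1(1)=e-1$ we get $Y_1\le\frac12+\frac23\theta+0.56\theta^2$. As $(\frac12+\frac23\theta)\tau\le0.6$ and $\theta^2\tau\le0.29$, we have $\tau Y_1<0.77$.

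Let $m\ge2$ and $\theta\le\frac34$, and use (\ref{Y1}). The function $(\frac12+\frac13\theta)\tau$ is at most $0.51$, and at most $0.443$ for $\theta\ge0.6$. The function $(\frac38\theta^2+1.32\theta^3)\tau$ increases on $[0,\frac34]$. It is below $0.27$ at $0.6$ and below $0.384$ at $\frac34$. Hence $\tau Y_m\le0.827$.

Let $m\ge2$ and $\theta\ge\frac34$. By convexity, $\sqrt{2/(1+\theta)}\le1+0.277\tau^2$. Then (\ref{Y2}) gives
\[
 \Phi_m-1-c_0\theta^2/\tau\le c_0\tau(1.277+\theta)-0.849\le1.0135\,c_0-0.849<0.
\]

Finally, take $\theta=1-x_0/(2m)$ and let $m\to\infty$. The probability in (\ref{Phim}) tends to the probability that two independent $\mathrm{Po}(x_0/2)$ variables agree, which is $e^{-x_0}I_0(x_0)$. So $\tau Y_m\to\sqrt\pi\,\eta$.
\end{proof}

The best $m$ depends on $\theta$; for instance $\Phi_2(0.8)>\Phi_1(0.8)$. Since $c_0(1-\tau)(1+\tau)^2\le\frac{32}{27}c_0<1$, the bound (\ref{chi}) implies
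\begin{equation}\label{chi3}
 1+\dchi\le(1-\theta)^{-1/2}.
\end{equation}
By Jensen's inequality, the Kullback-Leibler divergence is therefore at most $-\frac12\log(1-\theta)$.

\begin{thm}\label{thm-tv}
We have $\dtv\le1-(1-\theta)^{1/2}$, and the exponent $\frac12$ cannot be lowered. For $\theta\le\frac12$, also
\begin{equation}\label{tv2}
 \dtv\le\frac{3\theta}{4e}+\frac12\Bigl(e^\theta(1-\theta+\theta^2)-1-\frac{\theta^2}2\Bigr)^{1/2}.
\end{equation}
\end{thm}
\begin{proof}
Let $\theta<1$ and $a:=\P(b_\zeta>g_\zeta)$, so that $a\le1-\dtv$. The Cauchy-Schwarz inequality gives $\dtv^2\le a(1-a)\dchi$.

If $\tau\ge\frac12$, then
\[
 \dtv^2\le\tfrac14\dchi\le c_0(1-\tau)^2\frac{(1+\tau)^2}{4\tau}\le\tfrac98c_0(1-\tau)^2\le(1-\tau)^2.
\]
If $\tau<\frac12$, we may assume $\dtv\ge\frac12$. Then $a(1-a)\le\dtv(1-\dtv)$, so $1/(1-\dtv)\le1+\dchi\le1/\tau$ by (\ref{chi3}).

For $p_1=\frac12$ and $p_2=\dots=p_n=1$, we have $1-\theta=1/(4\lambda)$ and $1-\dtv\le2\max_kg_k=O(\lambda^{-1/2})$. So no smaller exponent is possible.

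Let $C_2(k):=((k-\lambda)^2-k)/\lambda^2$ be the second Charlier polynomial. By orthogonality, $b_k/g_k-1+\frac12\lambda_2C_2(k)$ has squared norm $\dchi-\theta^2/2$ under the Poisson law. Roos \cite{Roos} proved that $\sum_kg_k|C_2(k)|\le3/(e\lambda)$. These two facts and (\ref{chi2}) give (\ref{tv2}).
\end{proof}

Because $c_0<2c_1^2$, the bound (\ref{chi}) and the following corollary improve all five estimates of \cite[Theorem 3.4]{ZH} for every $\theta<1$.

\begin{cor}\label{cor-zh}
For $\theta<1$ and $Z(k):=\min\{G_k,\bG_k\}$,
\begin{align*}
 \dtv&\le\frac{\sqrt{c_0}\,\theta}{2(1-\theta)^{1/4}},&
 d_W&\le\frac{\sqrt{c_0}\,\lambda_2}{\sqrt{2\lambda}\,(1-\theta)^{1/4}},\\
 |F_k-G_k|&\le\frac{\theta\sqrt{c_0Z(k)}}{(1-\theta)^{1/4}},&
 |b_k-g_k|&\le\frac{\theta\sqrt{3c_0Z(k)/\lambda}}{(1-\theta)^{3/4}(1-\theta/3)^{1/4}}.
\end{align*}
\end{cor}
\begin{proof}
Write $f_v=\sum a_jz^j$ with $v$ as in (\ref{cp}). By \cite[Proposition 2.4]{ZH}, the squares of the four left sides are at most
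\[
 \tfrac14\dchi,\qquad\lambda\sum_{j\ge2}(j-1)!\,a_j^2,\qquad Z(k)\dchi,\qquad
 \frac{Z(k)}\lambda\sum_{j\ge2}(j+1)!\,a_j^2.
\]
The second is at most $\lambda\dchi/2$. For the fourth, put $\epsilon:=(1-\theta)/3$, so that $j+1\le(1+\epsilon)^{j-2}/\epsilon$. By Proposition~\ref{prop-eq}, the bound (\ref{chi}) for $\Phi-1$ holds for every nonnegative vector with $V_2<1$. Applied to $\sqrt{1+\epsilon}\,v$, it bounds the last sum by $c_0\theta^2/(\epsilon\sqrt{1-(1+\epsilon)\theta})$.
\end{proof}

\section{Applications. II. The density ratio and the point metric}\label{sec:a2}

\subsection{Lemmas}

The case $\delta=1$ of the first lemma is Darroch's rule for the mode \cite{Dar}.

\begin{lmm}\label{lm-ratio}
Let $T$ be a Bernoulli sum, possibly with an independent Poisson summand. Let $i$ be an integer and $0<\delta\le1$. If $\E T\ge i+\delta$, then $\P(T=i+1)\ge\delta\P(T=i)$. If $\E T\le i-\delta$, then $\P(T=i-1)\ge\delta\P(T=i)$.
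\end{lmm}
\begin{proof}
By a limiting argument we may omit the Poisson summand, and by reflection it suffices to prove the first claim. For a given mean and number of summands, any expectation $\E h(T)$ is minimized by some $T=a+\mathrm{Bin}(N,p)$ \cite[Corollary 2.1]{Hoe}. So let $T$ have this form, and put $j:=i-a$ and $q:=1-p$. We may assume $\P(T=i)>0$. Then $Np\ge j+\delta$, and
\[
 \frac{\P(T=i+1)}{\P(T=i)}=\frac{(N-j)p}{(j+1)q}\ge\frac{\delta+jq}{(j+1)q}\ge\delta.\qedhere
\]
\end{proof}

Let $U$ be obtained from $S_n$ by deleting its $j$th summand with probability $p_j^2/\lambda_2$. Put $u_i:=\P(U=i)$ and $\mu:=\E U$.

\begin{lmm}\label{lm-U}
The variable $U$ is distributed as a sum of $n-1$ independent Bernoulli variables. Moreover $\lambda-1\le\mu\le\lambda-\theta$ and $\operatorname{Var}U\ge(1-\theta)\mu$.
\end{lmm}
\begin{proof}
The polynomial
\[
 \lambda_2\E(1+w)^U=\prod_i(1+p_iw)\sum_j\frac{p_j}{w+1/p_j}
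\]
has degree $n-1$, and has no zero with $w$ nonreal or $w>-1$. This proves the first claim. Next, $\mu=\lambda-\bar p$, where $\bar p:=\lambda_3/\lambda_2\in[\theta,1]$. The variance of a mixture is at least the average variance, and $p(1-p)$ is concave. Hence
\[
 \operatorname{Var}U\ge\sigma^2-\bar p(1-\bar p)\ge(1-\theta)(\lambda-\bar p).\qedhere
\]
\end{proof}

Define $r_i:=b_i/g_i$ and
\begin{equation}\label{MN}
 M_i:=\frac{\bG_i}{g_i}=\lambda\int_0^1s^ie^{\lambda(1-s)}\,ds,\qquad
 N_i:=\frac{G_i}{g_i}=\lambda\int_1^\infty s^ie^{\lambda(1-s)}\,ds.
\end{equation}
Let $A_k:=\E(\zeta-k)_+=\sum_{j\ge k}\bG_j$ and $B_k:=\E(k-\zeta)_+=\sum_{j<k}G_j$. The relation $(i+1)g_{i+1}=\lambda g_i$ gives
\begin{equation}\label{ab}
\begin{split}
 \alpha_i&:=M_i-M_{i+1}=1+\frac{\lambda-i-1}\lambda M_i=\frac{A_{i+1}}{\lambda g_i},\\
 \beta_i&:=N_{i+1}-N_i=1+\frac{i+1-\lambda}\lambda N_i=\frac{B_{i+1}}{\lambda g_i}.
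\end{split}
\end{equation}
By (\ref{MN}), $M_i$ and $\alpha_i$ are positive and decreasing, while $N_i$ and $\beta_i$ are positive and increasing. The next lemma is the Chen-Stein identity with its solution written out; compare \cite{BH,BHJ}.

\begin{lmm}\label{lm-stein}
We have
\begin{align}
 r_{i+1}-r_i&=\theta(u_i-u_{i-1})/g_i,\label{s1}\\
 r_k-1&\le\theta u_{k-1}\,\frac{\E\min(\zeta,k)}{kg_k}\qquad(k\ge1),\label{s2}\\
 G_k-F_k&=\theta\Bigl(G_k\sum_{i\ge k}u_i\alpha_i-\bG_k\sum_{i<k}u_i\beta_i\Bigr).\label{s3}
\end{align}
\end{lmm}
\begin{proof}
Comparing coefficients in $(\lambda-d/dz)\E z^{S_n}=\lambda_2(z-1)\E z^U$ gives (\ref{s1}). Insert (\ref{s1}) into
\[
 r_k-1=\sum_jg_j(r_k-r_j)=\sum_{i<k}(r_{i+1}-r_i)G_i-\sum_{i\ge k}(r_{i+1}-r_i)\bG_i
\]
and sum by parts. The result is
\[
 r_k-1=\theta\Bigl(u_{k-1}(N_{k-1}+M_k)-\sum_{i\le k-2}u_i\beta_i-\sum_{i\ge k}u_i\alpha_i\Bigr).
\]
Since $kg_k(N_{k-1}+M_k)=\lambda G_{k-1}+k\bG_k=\E\min(\zeta,k)$, we obtain (\ref{s2}). The same two steps, applied to
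\[
 G_k-F_k=\sum_{j\le k<l}g_jg_l(r_l-r_j)=\sum_i(r_{i+1}-r_i)G_{\min(i,k)}\bG_{\max(i,k)},
\]
give (\ref{s3}).
\end{proof}

The first part of the next lemma is classical \cite{AS,Hoe}. The interpolation in the proof is in the spirit of the semigroup method \cite{DP}.

\begin{lmm}\label{lm-four}
We have $F_k\le G_k$ for $k\le\lambda-1$. If $\theta<1$, then
\begin{equation}\label{four}
 d_P\le\frac2e\Bigl(\frac1\sigma-\frac1{\sqrt\lambda}\Bigr).
\end{equation}
\end{lmm}
\begin{proof}
Let $T_{s,j}$ be the sum of a $\mathrm{Po}((1-s)\lambda)$ variable and Bernoulli variables with parameters $sp_i$, $i\ne j$, all independent. Differentiating $e^{(1-s)\lambda(z-1)}\prod_i(1+sp_i(z-1))$ in $s$ gives
\begin{equation}\label{interp}
 \sum_k(b_k-g_k)z^k=-(z-1)^2\sum_jp_j^2\int_0^1s\,\E z^{T_{s,j}}\,ds.
\end{equation}
Thus $G_k-F_k$ is a positive combination of the differences $\P(T_{s,j}=k)-\P(T_{s,j}=k-1)$. As $\E T_{s,j}\ge\lambda-1$, the first claim follows from Lemma~\ref{lm-ratio}.

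The variance of $T_{s,j}$ is at least $x-\frac14$, where $x:=\lambda-s^2\lambda_2$. Fourier inversion of (\ref{interp}) and (\ref{bcv}) give $d_P\le\int_{\sigma^2}^\lambda J(x)\,dx$, where, with $y=1-\cos t$,
\[
 J(x):=\frac1\pi\int_0^\pi ye^{-(x-1/4)y}\,dt=e^{1/4-x}\bigl(I_0(x-\tfrac14)-I_1(x-\tfrac14)\bigr).
\]
It remains to show that $K(x):=x^{3/2}J(x)\le1/e$. To four places,
\[
 K(1)=0.3513,\qquad K(\tfrac54)=0.3604,\qquad K(\tfrac32)=0.3554.
\]
For $c:=0.358$,
\[
 K(x)-c=x^{3/2}\int_0^\infty\Bigl(\frac{e^{y/4}\mathbf 1_{\{y<2\}}}{\pi\sqrt{|2-y|}}-\frac c{\Gamma(3/2)}\Bigr)y^{1/2}e^{-xy}\,dy.
\]
The bracket changes sign at most twice. By Descartes' rule for Laplace transforms \cite[Part V]{PS}, so does $K-c$. Both changes occur in $(1,\frac32)$, so $K\le c$ outside this interval. Inside it, $(\log K)''\ge-\frac32$ because $J$ is log-convex. Linear interpolation of $\log K$ between the three nodes then gives $K\le0.361\,e^{3/256}<1/e$.
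\end{proof}

\subsection{New results}

We first prove the conjecture of D\"umbgen and Wellner.

\begin{thm}\label{thm-dw}
If $\theta<1$, then $b_k\le g_k/(1-\theta)$ for all $k$.
\end{thm}
\begin{proof}
We use induction on $n$. For $\lambda\le1$, which includes $n=1$, the stronger bound $r_k\le e^\theta$ is \cite[Theorem 2]{DW}. Let $\lambda>1$.

\emph{The case $k\le\lambda$.} By (\ref{s1}) and Lemmas~\ref{lm-ratio} and \ref{lm-U}, $r_{i+1}\ge r_i$ for $i\le\lambda-1$. So we may take $k=\lfloor\lambda\rfloor$. The function $\sqrt\lambda\,g_k$ is log-concave in $\lambda$. Its values at $k$ and $k+1$ are $\sqrt k\,\gamma_k$ and $\sqrt{k+1}\,\gamma_{k+1}$, so $\sqrt\lambda\,g_k\ge1/e$. By (\ref{four}),
\[
 r_k-1\le2(\tau^{-1}-1)\le\tau^{-2}-1.
\]

\emph{The case $k>\lambda$.} By Lemma~\ref{lm-U}, the induction hypothesis applies to $U$ and gives $(1-\theta)u_{k-1}\le e^{-\mu}\mu^{k-1}/(k-1)!$. Put $\Lambda:=\E\min(\zeta,k)/(kg_k)$, and note that $\Lambda\le1/g_{k-1}$. By (\ref{s2}), it suffices to prove that
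\begin{equation}\label{need}
 \Lambda\,e^{-\mu}\frac{\mu^{k-1}}{(k-1)!}\le1.
\end{equation}
If $k-1\ge\lambda$, this holds because $\mu\le\lambda\le k-1$.

Otherwise $k-1<\lambda<k$ and $k\ge2$. The Poisson probability in (\ref{need}) is at most $\gamma_{k-1}$, so we need $\Lambda\le1/\gamma_{k-1}$. Now $\Lambda$ is a positive combination of integer powers of $\lambda$, hence convex, and only the endpoints must be checked. At $\lambda=k-1$, use $\Lambda\le1/g_{k-1}$. At $\lambda=k$, we have $\Lambda=1/\gamma_k-1$, so we need $1/\gamma_k-1/\gamma_{k-1}\le1$. For $k=2$ this difference is $e^2/2-e<0.98$. For $k\ge3$, the monotonicity of $\sqrt k\,\gamma_k$ bounds it by $e(\sqrt k-\sqrt{k-1})<0.87$.
\end{proof}

\begin{thm}\label{thm-p}
If $\theta<1$, then $d_P\le\eta\theta/\sqrt{\lambda(1-\theta)}$. The constant $\eta$ is best possible.
\end{thm}
\begin{proof}
Theorem~\ref{thm-dw} and (\ref{bcv}) give $b_k-g_k\le\theta b_k\le\eta\theta/\sigma$. For the other sign, if $\tau\le0.6$, then $\tau\le\theta$, and $g_k\le\eta/\sqrt\lambda=\eta\tau/\sigma\le\eta\theta/\sigma$. If $\tau\ge0.6$, then (\ref{four}) gives
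\[
 d_P\le\frac{2}{e(1+\tau)}\,\frac\theta\sigma\le0.46\,\frac\theta\sigma.
\]

For sharpness we use the example of \cite{BCV}. Take $m$ parameters equal to $x_0/(2m)$ and $m$ equal to $1-x_0/(2m)$. As $m\to\infty$, we have $\theta\to1$, $\sigma^2\to x_0$, $b_m\to e^{-x_0}I_0(x_0)$ and $g_m\to0$.
\end{proof}

\section{Applications. III. The Wasserstein and Kolmogorov distances}\label{sec:a3}

In this section primes denote derivatives in $\lambda$. We use Ramanujan's estimate, proved by Szeg\H o and by Watson \cite{Wat}: at $\lambda=k\ge1$,
\begin{equation}\label{ram}
 \bG_{k-1}-G_{k-1}=2\vartheta_k\gamma_k,\qquad\tfrac13<\vartheta_k<\tfrac12.
\end{equation}

\subsection{The Wasserstein distance}

\begin{lmm}\label{lm-R}
Fix $k\ge1$ and let $R:=A_kB_k/(kg_k)$. Then $R\le\sqrt{\lambda/(2\pi)}$ for $\lambda\le k$, and $R\le\lambda/\sqrt{2\pi k}$ for $\lambda\ge k$.
\end{lmm}
\begin{proof}
We have $A_k'=\bG_{k-1}$ and $B_k'=-G_{k-1}$. Both $A_k$ and $B_k$ solve $\lambda y''+(\lambda-k)y'=y$. Hence $A_k/\sqrt{g_k}$ and $B_k/\sqrt{g_k}$ solve $y''=Qy$, where
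\[
 4\lambda^2Q=W:=(\lambda-k)^2+2k+4\lambda.
\]
A product of two such solutions satisfies $R'''=4QR'+2Q'R$. Put $y_c:=\lambda R'-cR$, which has the sign of $(\lambda^{-c}R)'$. At any point where the respective first derivative vanishes, the equation for $R$ gives
\begin{align}
 \lambda^2y_{1/2}''&=(W-\tfrac34)y_{1/2}+\tfrac12(\lambda^2-k^2-2k-\tfrac34)R,\label{y1}\\
 \lambda^2y_1''&=Wy_1+\lambda(\lambda-k+2)R.\label{y2}
\end{align}
At $\lambda=k$ we have $A_k=B_k=R=k\gamma_k$, and $\lambda R'=2\vartheta_kR$ by (\ref{ram}). So $y_{1/2}(k)>0>y_1(k)$.

By (\ref{y1}), $y_{1/2}$ has no negative local minimum in $(0,k)$. If it were negative at some point there, it would be negative on the whole interval to the left of that point. This is impossible, since $R/\sqrt\lambda$ is positive and tends to $0$ as $\lambda\to0$. Thus $R/\sqrt\lambda$ is nondecreasing on $(0,k]$.

By (\ref{y2}), $y_1$ has no positive local maximum in $(k,\infty)$. If it were positive at some point there, it would stay positive to the right. This is impossible, since $R\to1$ as $\lambda\to\infty$. Thus $R/\lambda$ is nonincreasing on $[k,\infty)$.

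Both claims now follow from $R(k)\le\sqrt{k/(2\pi)}$.
\end{proof}

\begin{thm}\label{thm-w}
We have $d_W\le\sqrt{2/\pi}\,\lambda_2/\sqrt\lambda$. The constant is best possible.
\end{thm}
\begin{proof}
The sequence $u_i$ is unimodal, so $r_i$ is unimodal by (\ref{s1}). Therefore $G_j-F_j$ is first nonnegative and then nonpositive. Its sum is zero because the means agree. Hence
\[
 d_W=2\max_{k\ge1}D_k,\qquad D_k:=\sum_{j<k}(G_j-F_j).
\]
By Lemma~\ref{lm-four}, the maximum is attained at some $k>\lambda-1$. Sum (\ref{s3}), using $\alpha_iB_{i+1}=\beta_iA_{i+1}$. This gives
\[
 D_k=\theta\,\E\psi_U,\qquad
 \psi_i:=\begin{cases}B_k\alpha_i,&i\ge k-1,\\ A_k\beta_i,&i\le k-1.\end{cases}
\]
The sequence $\psi_i$ increases up to $\psi_{k-1}=R$ and then decreases. We need $\E\psi_U\le\sqrt{\lambda/(2\pi)}$. For $\lambda\le k$, this follows from Lemma~\ref{lm-R}.

Let $\lambda=k+\delta$ with $0<\delta<1$. By Lemma~\ref{lm-R}, it suffices to show that $\E\psi_U\le R/\sqrt{1+\delta/k}$. Since $\mu\ge k-1+\delta$, Lemma~\ref{lm-ratio} gives $\P(U\ne k-1)\ge\delta/(1+\delta)$.

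By (\ref{MN}), $\alpha_k/\alpha_{k-1}$ is the mean of a Beta$(k,2)$ law reweighted by a decreasing function. So it is at most $k/(k+2)$. For $k\ge2$, $\beta_{k-1}/\beta_{k-2}-1$ is the mean of a Gamma law of shape $2$ and rate $\lambda$, reweighted by a nondecreasing function. So it is at least $2/\lambda$.

For $k\ge2$, we thus have $\psi_i\le R\lambda/(\lambda+2)$ whenever $i\ne k-1$, and
\[
 \frac{\E\psi_U}R\le1-\frac{2\delta}{(1+\delta)(\lambda+2)}
 \le\Bigl(1+\frac\delta{k+2}\Bigr)^{-1}\le\Bigl(1+\frac\delta k\Bigr)^{-1/2}.
\]
For $k=1$, we have $\psi_i\le R/3$ whenever $i\ne0$, and
\[
 \frac{\E\psi_U}R\le\frac{1+\delta/3}{1+\delta}\le(1+\delta)^{-1/2}.
\]

If all $p_j=1$, then $d_W=2n\gamma_n\sim\sqrt{2n/\pi}$, which proves sharpness.
\end{proof}

\subsection{The Kolmogorov distance}

Fix $k\ge0$ and abbreviate
\[
 G:=G_k,\quad\bG:=\bG_k,\quad\Delta:=\bG-G,\quad P:=\lambda g_k,\quad d:=\lambda-k-1.
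\]
Then $\Delta'=2g_k$, which is at least $2\gamma_{k+1}$ for $k\le\lambda\le k+1$. So (\ref{ram}) gives $\Delta>0$ for $d\ge0$, and $\Delta<0$ for $d\le-\frac12$.

\begin{lmm}\label{lm-phi}
The following inequalities hold:
\begin{enumerate}
\item[(a)] $G\alpha_k\le\frac12$ for $d\le0$;
\item[(b)] $P\Delta\ge(d+\frac14)G\bG$ for $d\ge0$;
\item[(c)] $P\Delta\le(d+\frac12)G\bG$ for $d\le-\frac12$.
\end{enumerate}
\end{lmm}
\begin{proof}
The functions $A:=A_{k+1}$ and $B:=B_{k+1}$ are log-concave in $\lambda$, being convolutions of the Gamma density $g_k$ with $\lambda_+$ and $(-\lambda)_+$. The derivative $(AB)'=\bG B-GA$ is positive at $d=0$, hence for all $d\le0$. By (\ref{ab}), $GA+\bG B=P$, so $G\alpha_k=GA/P\le\frac12$.

For (b) and (c), let $\varphi_c:=P\Delta-(d+c)G\bG$. From $P'=-dP/\lambda$, $\Delta'=2P/\lambda$ and $(G\bG)'=-P\Delta/\lambda$, we get
\[
 \lambda\varphi_c'=2P^2+cP\Delta-\lambda G\bG.
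\]
At a critical point, a second differentiation gives
\[
 \lambda^2\varphi_c''=\lambda\varphi_c+2(2c-1-d)P^2-c(1-c)P\Delta.
\]
So $\varphi_{1/4}$ has no negative local minimum in $d>0$. It tends to $0$ at infinity, and at $d=0$ it is at least $\frac23e^{-2}-\frac1{16}>0$ by (\ref{ram}). This proves (b). Likewise $\varphi_{1/2}$ has no positive local maximum in $d<-\frac12$. It tends to $0$ as $\lambda\to0$ and is negative at $d=-\frac12$. This proves (c).
\end{proof}

\begin{lmm}\label{lm-avg}
Let $h_i\ge0$. If $h$ is nonincreasing, $k-1<\nu\le\mu$, $m=\lfloor\nu\rfloor$ and $\delta=\nu-m$, then
\[
 \sum_{i\ge k}u_ih_i\le\frac{h_k+\dots+h_m+\delta h_{m+1}}{\nu-k+1}.
\]
If $h$ is nondecreasing, $\mu\le\nu<k$, $m=\lceil\nu\rceil$ and $\delta=m-\nu$, then
\[
 \sum_{i<k}u_ih_i\le\frac{\delta h_{m-1}+h_m+\dots+h_{k-1}}{k-\nu}.
\]
\end{lmm}
\begin{proof}
The two claims are mirror images, so we prove the first. Its right side is an average $\bar h$ with weights $\omega_i=1,\dots,1,\delta$. On the support of these weights, $u_i/\omega_i$ is nondecreasing by Lemma~\ref{lm-ratio}, and $h_i-\bar h$ is nonincreasing. By Chebyshev's sum inequality, the sum of $u_i(h_i-\bar h)$ over the support is nonpositive. Beyond the support, $h_i\le\bar h$. Hence $\sum_{i\ge k}u_ih_i\le\bar h\sum_{i\ge k}u_i\le\bar h$.
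\end{proof}

\begin{thm}\label{thm-k}
We have $d_K\le\theta/2$. The constant is best possible.
\end{thm}
\begin{proof}
For $\theta\le\frac12$, (\ref{chi2}) gives $d_K\le\dtv\le\frac12\sqrt{\dchi}\le\theta/2$. Let $\theta>\frac12$, so that $\lambda-1\le\mu\le\lambda-\frac12$.

\emph{Upper bound for $G_k-F_k$.} By (\ref{s3}), we need $G\sum_{i\ge k}u_i\alpha_i\le\frac12$. For $d\le0$, this follows from Lemma~\ref{lm-phi}(a). For $d>0$, apply Lemma~\ref{lm-avg} with $\nu=\lambda-1$. By (\ref{ab}), $\alpha_i\le1+(\nu-i)_+\bG/P$ for $i\ge k$. Also
\[
 \sum_{k\le i\le m}(\nu-i)=\tfrac12\bigl(d(d+1)+\delta(1-\delta)\bigr)\le\tfrac12(d+1)(d+\tfrac14).
\]
With Lemma~\ref{lm-phi}(b), we obtain
\[
 G\sum_{i\ge k}u_i\alpha_i\le G+\frac{(d+\frac14)G\bG}{2P}\le G+\frac\Delta2=\frac12.
\]

\emph{Upper bound for $F_k-G_k$.} By Lemma~\ref{lm-four} and (\ref{s3}), we may assume $d<0$ and $k\ge1$, and we need $\bG\sum_{i<k}u_i\beta_i\le\frac12$.

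If $d<-\frac12$, apply Lemma~\ref{lm-avg} with $\nu=\lambda-\frac12$. By (\ref{ab}), $\beta_i\le1+(i+\frac12-\nu)_+G/P$ for $i<k$. Also
\[
 \delta(\delta-\tfrac12)_++\sum_{m\le i<k}(i+\tfrac12-\nu)\le\tfrac12(k-\nu)^2,\qquad k-\nu=-(d+\tfrac12).
\]
With Lemma~\ref{lm-phi}(c), we obtain
\[
 \bG\sum_{i<k}u_i\beta_i\le\bG-\frac{(d+\frac12)G\bG}{2P}\le\bG-\frac\Delta2=\frac12.
\]

There remains the case $\lambda=k+\delta$ with $\frac12\le\delta<1$. Since $\bG\le\frac12$ at $\delta=\frac12$ and $\bG'=g_k\le\gamma_k$, we have $\bG\le\frac12(1+\delta\gamma_k)$. By (\ref{MN}) and $\log(1+t)\ge t-t^2/2$,
\[
 \frac{N_{k-1}}\lambda\ge\int_0^\infty e^{-2t-(k-1)t^2/2}\,dt
 \ge\frac1{\sqrt k}\int_0^\infty e^{-2t-t^2/2}\,dt>\frac{0.42}{\sqrt k}>\gamma_k.
\]
So $\beta_{k-1}\le1-\delta\gamma_k$ by (\ref{ab}), and $\bG\beta_{k-1}\le\frac12$, as required.

If all $p_j=1$, then $\theta=1$ and $d_K\ge G_{n-1}\to\frac12$, which proves sharpness.
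\end{proof}

\section{Comparative discussions}\label{sec:cd}

\subsection{The $\chi^2$-distance}

Bobkov, Chistyakov and G\"otze \cite{BCG} showed that $\dchi$ has the order
\[
 \theta^2\bigl(\max\{1,\lambda\}/\max\{1,\sigma^2\}\bigr)^{1/2}.
\]
The constant in their upper bound is $5.6\cdot10^7$, as quoted in \cite{Zac}. Zacharovas \cite{Zac} obtained bounds with small constants by the Chen-Stein method, assuming $p_*^2e^{p_*}<1$ for $p_*:=\max_jp_j$. Estimates that use $\lambda$, $\lambda_3$ or $p_*$ can be smaller than ours for particular parameters. No estimate in terms of $\theta$ alone can improve on Theorem~\ref{thm-exact}.

\subsection{The total variation distance}

The bound $1-\sqrt{1-\theta}$ is below the Barbour-Hall bound $\theta$ on all of $(0,1)$, although \cite{BH} has an extra factor $1-e^{-\lambda}$ that helps for small $\lambda$. The estimate
\[
 \dtv\le\frac{3\theta}{4e(1-\sqrt\theta)^{3/2}}
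\]
of Roos and \v Cekanavi\v cius (see \cite[Section 2.1]{Nov}) has the best leading constant as $\theta\to0$. For $\theta\le\frac12$, the bound (\ref{tv2}) has the same leading term and is smaller. Indeed, its second term is at most $0.409\,\theta^{3/2}(1+0.42\,\theta)$, while the excess of the displayed bound over $3\theta/(4e)$ is at least $0.413\,\theta^{3/2}+0.51\,\theta^2$. For $\theta\ge\frac12$, the displayed bound exceeds $\theta$.

\subsection{The Wasserstein, Kolmogorov and point distances}

The smallest constant we know in the literature for $d_W\le c\lambda_2/\sqrt\lambda$ is $8/(3\sqrt{2e})\approx1.144$, due to Barbour and Xia \cite{BX}. Lowering it is part of Open Problem 2.1 in Novak's survey \cite{Nov}. Theorem~\ref{thm-w} gives the optimal value $\sqrt{2/\pi}\approx0.798$.

For $d_K$, the constant $1$ follows from \cite{BH}. The bound $0.36\theta$ quoted in \cite{Nov,ZH} requires a restriction on the $p_j$, as the example with all $p_j=1$ shows.

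For $d_P$, the bounds of Kruopis and of Roos reviewed in \cite[Section 6]{ZH} grow like $(1-\theta)^{-3/2}$ and $(1-\theta)^{-2}$. Theorem~\ref{thm-p} has the correct growth $(1-\theta)^{-1/2}$.

For these three distances our constants are optimal over the whole range of $\theta$, and are approached as $\theta\to1$. For small $\theta$, the bounds of Roos \cite{Roos} remain smaller. We have found the exact maximum at each fixed $\theta$ only for $\dchi$. For the other four distances, that problem is left open.

\end{document}
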